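\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cR{\mathcal{R}}
\def\br{\mathbf{r}}
\def\tH{\widetilde{H}}
\def\eff{\mathrm{eff}}

\title[Equivariant Eilenberg-MacLane spaces]{On the ordinary homology of equivariant Eilenberg-MacLane spaces for elementary abelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equivariant Cartan-Serre theorem for $G=(\Z/2)^n$. For every real representation $V$, we find a minimal representation cell structure for the mod $2$ Bredon homology of $K(\underline{\Z/2},V)$, and we compute this homology, with its products, in all degrees $j-W$ where $W$ is a representation.
\end{abstract}

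\maketitle

\section{Introduction}

The mod $2$ cohomology of the Eilenberg-MacLane space $K(\Z/2,d)$ is the ring of all operations on mod $2$ classes of degree $d$. Its determination by Serre \cite{serre} and Cartan \cite{cartan} is one of the basic calculations of algebraic topology. The answer is especially simple in homology, which is an exterior algebra with one generator of degree $2^{s_1}+\dots+2^{s_d}$ for each sequence $0\leq s_1\leq\dots\leq s_d$. As $d$ varies, these algebras form a Hopf ring (see Wilson \cite{wilson}).

\vspace{3mm}

For a finite group $G$, the corresponding spaces are the $G$-spaces $K_V=K(\underline{\Z/2},V)$, which represent Bredon cohomology with constant coefficients in the degree of a representation $V$. The problem of computing their Bredon homology has mostly been studied for $G=\Z/2$. Hu and Kriz \cite{hk} treated the sign representation on the way to the $\Z/2$-equivariant Steenrod algebra. Petersen \cite{petersen} developed equivariant Hopf ring methods and obtained an analogue of Serre's theorem for $\Z/2$; see also Yi\u{g}it \cite{yigit}. For larger groups, the literature concerns stable operations. Sankar \cite{sankar} split the stable object into Steinberg summands for $p$-groups, cyclic groups are treated in \cite{sw,hksz,pan}, and Bhattacharya, Waugh, Zeng and Zou \cite{bwzz} constructed stable operations for all finite groups.

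\vspace{3mm}

We know of no calculation of the Bredon homology of $K_V$ for a faithful representation of a non-cyclic group. The methods used for $\Z/2$ depend on freeness over the coefficient ring, and we shall see that freeness already fails for $\Z/2\times\Z/2$. The coefficient ring itself is also complicated. For $G=(\Z/2)^n$, closed formulas for it were found by Holler and Kriz \cite{holler} in the degrees $j-W$, where $j$ is an integer and $W$ is an actual representation. We call these degrees {\em effective}.

\vspace{3mm}

In this paper we solve the problem for $G=(\Z/2)^n$, for all $n$ and all $V$, in all effective degrees. In particular, we obtain the integer graded homology. We give a closed formula for the Poincar\'e series (Theorem \ref{thom}) and determine the products (Theorem \ref{tint}). We also show that the homology is, locally over the coefficient ring, an exterior algebra on generators indexed by the same sequences as in Cartan's theorem (Theorem \ref{text}). Finally, we compute the Poincar\'e series of the cohomology in the degrees $j-W$ (Theorem \ref{tcoh}). For $n=1$ these results overlap with \cite{petersen}; the main new content is for $n\geq2$.

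\vspace{3mm}

The key idea is that of Holler and Kriz. In effective degrees, the coefficients inject into the geometric fixed points, which form a ring of reciprocals of linear forms. A connecting map can therefore be shown to vanish by looking at fixed points only. The resulting short exact sequences give a recursion over the subgroups of index $2$. We use the injectivity to make a spectral sequence for $K_V$ collapse, and the recursion to verify the necessary count on fixed points. We also rely on the refinements of \cite{holler} due to Hausmann and Schwede \cite{hs}.

\vspace{3mm}

To apply this idea, we need a small enough cell structure. The points of $K_V$ are the finite subsets of $V$. We project such a set along a coordinate axis, expand the multiplicities in base $2$, and repeat. Each of the resulting strata turns out to have the Bredon homology of a single representation cell (Theorem \ref{tcell}). The strata are unions of Fox-Neuwirth cells \cite{fn}. Non-equivariantly, the use of binary expansions goes back to Cartan's treatment of divided powers and to Fuks \cite{fuks}; see also \cite{gs,bmt}. The cell structure gives a spectral sequence in every $RO(G)$-degree. Outside the ranges described above it has non-zero differentials in general, and we do not determine them.

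\vspace{3mm}

Section \ref{s2} fixes notation and recalls the facts we need about the coefficients. The cell structure is built in Section \ref{s3}, and shown to be minimal on fixed points in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the additive and the multiplicative calculation of the homology. Section \ref{s7} treats cohomology, and Section \ref{s8} works out an example with $n=2$. Since the statements use the notation for the cells, we give each theorem in its own section.

\section{Conventions and notation}\label{s2}

Let $G=(\Z/2)^n$ and $\F=\Z/2$. Non-equivariant homology and cohomology have coefficients in $\F$. We write $L$ for a subgroup of $G$ and $l$ for its rank. The irreducible real representations of $G$ are the characters $\alpha:G\to\{\pm1\}$. Sums and products of representations are taken in $RO(G)$, and $1$ is the trivial character. The one-point compactification of $Z$ is $Z^+$, and $\N=\{0,1,2,\dots\}$.

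Let $H$ be the Eilenberg-MacLane $G$-spectrum of the constant Mackey functor $\underline{\F}$. We put $H^G_\star(X)=\pi^G_\star(H\wedge X_+)$, so that
$$H^G_{j-W}(X)=\tH^G_j(X_+\wedge S^W).$$
The sum of these groups over the effective degrees is $H^G_\eff(X)$, and $\cR=H^G_\eff(*)$. Automorphisms of representation spheres act trivially on these groups, so no signs arise in products \cite[Section 1]{hs}. For $\alpha\neq1$, there are the Euler class $a_\alpha\in\cR_{-\alpha}$ and the class $u_\alpha\in\cR_{1-\alpha}$, which restricts to $1$ on $Ker(\alpha)$. For the trivial character we put $a_1=0$ and $u_1=1$. We define $a_W$ and $u_W$ multiplicatively, and let
$$a=\prod_{\alpha\neq1}a_\alpha,\qquad u=\prod_{\alpha\neq1}u_\alpha.$$

The following is contained in \cite[Theorems 2 and 5]{holler}. Part (a), in this form, is \cite[Proposition 2.1 and Theorem 2.2]{hs}.

\begin{proposition}\label{phk}
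(a) The ring $\cR$ is a domain, generated by the classes $a_\alpha$ and $u_\alpha$. For a representation $U$ and a character $\alpha\neq1$ with kernel $L$, the sequence
$$0\to\tH^G_j(S^U)\xrightarrow{a_\alpha}\tH^G_j(S^{U+\alpha})\xrightarrow{res}\tH^L_{j-1}(S^U)\to0$$
is exact.

(b) The ring $R=\pi_*\Phi^GH$ is generated by the classes $x_\alpha=u_\alpha/a_\alpha$, $\alpha\neq1$, subject to the relations $x_\alpha x_\beta+x_\alpha x_{\alpha\beta}+x_\beta x_{\alpha\beta}=0$ for $\alpha\neq\beta$.

(c) The Poincar\'e series of $\tH^G_*(S^U)$ is
\begin{equation}\label{ehk}
h_G(U)=\frac{1}{(1-q)^n}\sum_{L\subseteq G}(-q)^{n-l}\left(\prod_{i=1}^{l}(1+(2^{i-1}-1)q)\right)q^{\dim U^L}.
\end{equation}
\end{proposition}

Each $\Phi^LH$ is an $H\F$-module. Hence a map of $G$-CW-complexes which induces isomorphisms on the mod $2$ homology of all fixed point sets becomes an equivalence after smashing with $H$. For the same reason there is a natural multiplicative isomorphism
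\begin{equation}\label{eloc}
H^G_\star(X)[a^{-1}]=\cR[a^{-1}]\otimes H_*(X^G),\qquad \cR[a^{-1}]=R[a_\alpha^{\pm1}].
\end{equation}
Every $G/L_+$ is a smash product of fibers of maps $S^0\to S^\alpha$, so $\pi^G_\star$ detects equivalences.

Let $b=H[u^{-1}]$ and $t_\alpha=a_\alpha/u_\alpha$, and write $\F[t]$ for the polynomial ring $H^*(BG)$. By (a) and (b), the ring $\pi^G_*b$ is generated by the $t_\alpha$, and $t_{\alpha\beta}=t_\alpha+t_\beta$. The map $b\to F(EG_+,H)$ sends $t_\alpha$ to $w_1(\alpha)$, so it is an equivalence. Thus $b$ represents Borel cohomology, and $R$ is the subring of the fraction field of $\F[t]$ generated by the elements $x_\alpha=1/t_\alpha$. We put $e_W=a_W/u_W\in\F[t]$.

We fix a representation
$$V=\alpha_1+\dots+\alpha_d$$
with an ordering of its summands. Trivial and repeated summands are allowed. By the equivariant Dold-Thom theorem of dos Santos \cite{ds}, the space $K_V=\Omega^\infty\Sigma^VH$ is the reduced free topological $\F$-vector space on $S^V$. In particular,
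\begin{equation}\label{edt}
\pi_j(K_V^L)=\tH^L_j(S^V).
\end{equation}
The points of $K_V$ are the finite subsets of $V$. Addition is the symmetric difference, and the base point is the empty set. The subsets with $m$ elements form the unordered configuration space $C_m(V)$.

\section{The cell filtration}\label{s3}

Let $\xi$ be a finite subset of a product of sets $T_1\times\dots\times T_d$. We define its {\em type} $\tau(\xi)$, a finite subset of $\N^d$, by induction on $d$. For $d=0$, both the product and $\N^0$ have one element, and $\tau(\xi)$ is non-empty exactly when $\xi$ is. For $d>0$, let $j_x$ be the number of points of $\xi$ over $x\in T_1\times\dots\times T_{d-1}$. Let $D_r(\xi)$ be the set of those $x$ for which $2^r$ occurs in the binary expansion of $j_x$. We put
$$\tau(\xi)=\bigcup_{r\geq0}\tau(D_r(\xi))\times\{r\}.$$
For a finite set $A\subset\N^d$, let
$$\nu(A)=(\nu_d,\dots,\nu_0),\qquad \nu_i=\sum_{\br\in A}2^{r_1+\dots+r_i}.$$
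We write $\nu(\xi)$ for $\nu(\tau(\xi))$. By induction on $d$,
\begin{equation}\label{enu}
\nu_d(\xi)=|\xi|,\qquad (\nu_{d-1}(\xi),\dots,\nu_0(\xi))=\sum_r\nu(D_r(\xi)).
\end{equation}
We order the vectors $\nu\in\N^{d+1}$ satisfying $\nu_i\leq\nu_d$ lexicographically. This order is compatible with addition, and every vector has finitely many predecessors.

Apply this to $V=\alpha_1\times\dots\times\alpha_d$. Let $Z_A\subset K_V$ be the set of points of type $A$. Let $F_\nu$ and $F_{<\nu}$ be the sets of points $\xi$ with $\nu(\xi)\leq\nu$ and $\nu(\xi)<\nu$, respectively. Finally, define representations
\begin{equation}\label{eu}
U_\br=\sum_{i=1}^d\alpha_i\prod_{k=1}^i(1+\alpha_k)^{r_k},\qquad U_A=\sum_{\br\in A}U_\br.
\end{equation}

\vspace{3mm}

\begin{theorem}\label{tcell}
1. The $F_\nu$ are finite $G$-subcomplexes with union $K_V$, and
$$F_\nu/F_{<\nu}=\bigvee_{\nu(A)=\nu}Z_A^+.$$
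Addition maps $F_\nu\times F_{\nu'}$ to $F_{\nu+\nu'}$. For disjoint $A$ and $A'$, it induces a map $Z_A^+\wedge Z_{A'}^+\to Z_{A\cup A'}^+$.

2. The space $Z_{\{\br\}}$ is $G$-homeomorphic to $U_\br$. The map induced by addition,
$$f_A:S^{U_A}=\bigwedge_{\br\in A}Z_{\{\br\}}^+\to Z_A^+,$$
is a mod $2$ homology isomorphism on $L$-fixed points for every $L$. Consequently,
$$H\wedge F_\nu/F_{<\nu}\simeq\bigvee_{\nu(A)=\nu}\Sigma^{U_A}H.$$
\end{theorem}

\vspace{3mm}

We begin with two lemmas.

\begin{lemma}\label{lcarry}
Let $\xi^1,\dots,\xi^k$ be finite subsets of $d$-fold products of sets. Let $\phi^1,\dots,\phi^k$ be products of partially defined maps, from these products to a common $d$-fold product $T$. Let $\xi\subseteq T$ be the set of points which are hit an odd number of times by the maps $\phi^i|\xi^i$. Then
$$\nu(\xi)\leq\nu(\xi^1)+\dots+\nu(\xi^k).$$
If equality holds, then $\tau(\xi)$ is the disjoint union of the sets $\tau(\xi^i)$.
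\end{lemma}

\begin{proof}
We have $|\xi|\leq\sum|\xi^i|$. If this inequality is strict, we are done. Otherwise the maps are defined on all points of all the $\xi^i$, and the images are distinct. For $d=0$, this means that at most one $\xi^i$ is non-empty, and the claim follows.

Let $d>0$. Let $n_{r,x}$ be the number of times that $x$ is hit by the sets $D_r(\xi^i)$ under the first $d-1$ factors of the $\phi^i$. Then $j_x=\sum_r2^rn_{r,x}$. The binary digit sum of $j_x$ is at most $\sum_rn_{r,x}$, with equality if and only if all $n_{r,x}\leq1$. Summing over $x$ gives $\nu_{d-1}(\xi)\leq\sum\nu_{d-1}(\xi^i)$. Again we are done if the inequality is strict. Otherwise, $D_r(\xi)$ is the disjoint union of the images of the $D_r(\xi^i)$. We apply the induction hypothesis for each $r$, and add the results using \eqref{enu}.
\end{proof}

\vspace{3mm}

A based map $P^+\to Z^+$ is the same as an open set $O\subseteq P$, which we call its {\em domain}, together with a proper map $O\to Z$.

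\begin{lemma}\label{lline}
Let $\alpha$ be a character of $L$, and let $j=\sum_{r\in J}2^r$ for a finite set $J\subset\N$. Consider the map
$$\bigwedge_{r\in J}C_{2^r}(\alpha)^+\to C_j(\alpha)^+$$
given by the union on the domain of disjoint tuples. On $L$-fixed points, it is a map of odd degree between spheres of the same dimension.
\end{lemma}

\begin{proof}
If $\alpha$ is trivial, both spaces are spheres of dimension $j$. The domain is a covering of $C_j(\R)$ with $j!/\prod_{r\in J}(2^r)!$ sheets. This number is odd, since there are no carries in the sum $\sum2^r$.

If $\alpha$ is non-trivial, a fixed configuration of $m$ points is symmetric, and contains $0$ exactly when $m$ is odd. So $C_m(\alpha)^L=C_{\lfloor m/2\rfloor}(\R_{>0})$. This reduces the claim to the first case, applied to $\lfloor j/2\rfloor=\sum_{0<r\in J}2^{r-1}$.
\end{proof}

\vspace{3mm}
\noindent
{\em Proof of Theorem \ref{tcell}:}
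Represent $S^{\alpha_i}$ by the simplicial $G$-set $X^i$ with two edges from $0$ to $\infty$. Then $K_V$ is the realization of $\widetilde{\F}[X^1\wedge\dots\wedge X^d]$. A $k$-simplex of this simplicial set is a finite subset of $\prod_i(X^i_k\smallsetminus\{\infty\})$. For a fixed interior point $s\in\Delta^k$, the map $X^i_k\to|X^i|$, $x\mapsto(x,s)$, is injective. So a simplex has the same type as its interior points.

The simplicial operators and the elements of $G$ act by products of partially defined maps. Lemma \ref{lcarry} with $k=1$ now shows that $F_{<\nu}$ and $F_{<\nu}\cup Z_A$, for $\nu(A)=\nu$, are $G$-subcomplexes. They are finite because the cardinality of $\xi$ is bounded on them. Lemma \ref{lcarry} with $k=2$ gives the statements about addition. This proves 1.

A configuration has type $\{\br\}$ if and only if its first coordinate takes $2^{r_1}$ values, over each of these the second coordinate takes $2^{r_2}$ values, and so on. Let $I_k=\{1,\dots,2^{r_k}\}$, where $g\in G$ reverses the order if $\alpha_k(g)=-1$. Then $\R[I_k]=(1+\alpha_k)^{r_k}$. Listing the values in increasing order identifies $Z_{\{\br\}}$ with an invariant open convex subset of
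$$\bigoplus_{i=1}^d\alpha_i\otimes\R[I_1\times\dots\times I_i]=U_\br.$$
Such a subset is $G$-homeomorphic to $U_\br$.

It remains to show that $f_A$ induces isomorphisms on the compactly supported cohomology of the fixed point sets. We use induction on $d$, the case $d=0$ being trivial. Write $V=V'+\alpha$ with $\alpha=\alpha_d$, and $A=\bigcup_rA_r\times\{r\}$. Let $B_r\subset K_{V'}$ be the set of points of type $A_r$, and let $E_r=Z_{A_r\times\{r\}}$. Thus a point of $E_r$ is a point $D\in B_r$ together with $2^r$ points over each element of $D$. The map $f_A$ factors as
\begin{equation}\label{efactor}
\bigwedge_r\ \bigwedge_{\br'\in A_r}Z^+_{\{(\br',r)\}}\longrightarrow\bigwedge_rE_r^+\longrightarrow Z_A^+.
\end{equation}

Consider the first map, for one value of $r$. Since $C_{2^r}(\alpha)$ is $G$-homeomorphic to a representation, $E_r\to B_r$ is a $G$-vector bundle. Likewise, $\prod_{\br'}Z_{\{(\br',r)\}}$ is a $G$-vector bundle $\eta$ over $P=\prod_{\br'}Z_{\{\br'\}}$. Let $O\subseteq P$ be the domain of $f_{A_r}:P^+\to B_r^+$. By the proof of Lemma \ref{lcarry}, the domain of our map is $\eta|O$, and the map identifies $\eta|O$ with the pullback of $E_r$.

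Now pass to $L$-fixed points. As $P^L$ is connected, $\eta^L$ has constant rank. Hence $O^L$ maps to the open and closed part of $B_r^L$ over which $E_r^L$ has that rank. By the induction hypothesis, $H_c^*(B_r^L)\to H_c^*(P^L)$ is an isomorphism, so the rest of $B_r^L$ has no compactly supported cohomology. The mod $2$ Thom isomorphism shows that the first map of \eqref{efactor} induces an isomorphism.

For the second map, let $B=\prod_rB_r$ and $E=\prod_rE_r$, and define $\pi:Z_A\to B$ by $\pi(\xi)=(D_r(\xi))_r$. To see that $\pi$ is continuous, let $m_r$ be the cardinality of the members of $B_r$. Consider the proper map of symmetric products
$$\prod_rSP^{m_r}(V')\to SP^{\sum2^rm_r}(V'),\qquad (D_r)\mapsto\sum2^rD_r.$$
By the digit sum argument of Lemma \ref{lcarry}, each point in the image of $B$ has only one preimage. So $B$ is embedded, and the composite of $\pi$ with this embedding is the projection of $\xi$ to $V'$, which is continuous.

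The domain of $E^+\to Z_A^+$ consists of the disjoint tuples, and on it the map commutes with the projections to $B$. On $L$-fixed points we therefore get a morphism $R\pi_!\F\to R\pi^E_!\F$ of complexes of sheaves on $B^L$, where $\pi^E$ is the projection of $E^L$. By proper base change, its stalks are the induced maps on the compactly supported cohomology of the fibers. The fiber of $Z_A^L$ over $(D_r)$ is
$$\prod_xC_{j_x}(\alpha)^{L_x},\qquad j_x=\sum_{r:\,x\in D_r}2^r.$$
Here $x$ runs through representatives of the $L$-orbits of $\bigcup_rD_r$, and $L_x$ is the stabilizer of $x$. The map on compactified fibers is the smash product of the maps of Lemma \ref{lline}. Our morphism is thus a quasi-isomorphism. Applying $H_c^*(B^L;-)$ finishes the proof.
\qed

\section{The fixed points}\label{s4}

In this section we show that no cells cancel on any fixed point set. Put
\begin{equation}\label{epi}
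\Pi_L(q)=\prod_{\br\in\N^d}\left(1+q^{\dim U_\br^L}\right)=\sum_Aq^{\dim U_A^L}.
\end{equation}

\begin{theorem}\label{tfix}
For every $L$, the series $\Pi_L(q)$ has finite coefficients and is the Poincar\'e series of $H_*(K_V^L)$. All the connecting maps
$$\tH_*(F_\nu^L/F_{<\nu}^L)\to H_{*-1}(F_{<\nu}^L)$$
are zero.
\end{theorem}

\vspace{3mm}

The proof rests on an identity between the cells and the coefficients. Let $\Theta$ be the operator on power series given by
$$(\Theta f)(q)=\sum_{r\geq0}q^{2^r}f(q^{2^r}).$$
Then $\Theta^j1$ is the sum of the monomials $q^{2^{s_1}+\dots+2^{s_j}}$ over $0\leq s_1\leq\dots\leq s_j$. It is therefore the generating function of the exterior generators of $H_*(K(\F,j))$ \cite{cartan,serre}. For $j=0$, this homology is the group ring of $\F$, which is exterior on one generator of degree $0$.

\begin{lemma}\label{lcount}
We have
$$\sum_{\br\in\N^d}q^{\dim U_\br^L}=\sum_j\dim\tH^L_j(S^V)\cdot\Theta^j1.$$
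\end{lemma}

\begin{proof}
Denote the left side by $c_L(V)$. We use induction on $d$, for all $L$ at once. For $d=0$ both sides are $1$. Write $V=\alpha_1+V''$. By \eqref{eu},
$$U_\br=(1+\alpha_1)^{r_1}(\alpha_1+U''),$$
where $U''$ is the representation attached to $V''$ and $(r_2,\dots,r_d)$.

If $\alpha_1$ is trivial on $L$, then $\dim U_\br^L=2^{r_1}(1+\dim (U'')^L)$. So $c_L(V)=\Theta c_L(V'')$, and the right side satisfies the same recursion by the suspension isomorphism.

Otherwise, let $L'$ be the kernel of $\alpha_1|L$. For $r_1=0$ we have $\dim U_\br^L=\dim(U'')^L$. For $r_1>0$ we have $(1+\alpha_1)^{r_1}=2^{r_1-1}(1+\alpha_1)$, so
$$\dim U_\br^L=2^{r_1-1}(1+\dim(U'')^{L'}).$$
Thus $c_L(V)=c_L(V'')+\Theta c_{L'}(V'')$. The right side satisfies this recursion by the exact sequence of Proposition \ref{phk}(a) for the group $L$.
\end{proof}

\vspace{3mm}
\noindent
{\em Proof of Theorem \ref{tfix}:}
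The space $K_V^L$ is the realization of a simplicial $\F$-vector space. By \eqref{edt}, it is equivalent as an H-space to the product over $j$ of $\dim\tH^L_j(S^V)$ copies of $K(\F,j)$. By Lemma \ref{lcount}, its homology is an exterior algebra of finite type with Poincar\'e series $\Pi_L$. By Theorem \ref{tcell}, the $E^1$-term of the spectral sequence of the filtration $F_\nu^L$ has the same Poincar\'e series. All differentials must therefore vanish.
\qed

\section{The homology of $K_V$ suspended by a $G$-representation}\label{s5}

\begin{theorem}\label{thom}
1. For every representation $W$ and every $\nu$, the sequence
$$0\to H^G_{*-W}(F_{<\nu})\to H^G_{*-W}(F_\nu)\to\bigoplus_{\nu(A)=\nu}\tH^G_*(S^{U_A+W})\to0$$
is exact.

2. The map to the geometric fixed points
$$H^G_\eff(K_V)\to\cR[a^{-1}]\otimes H_*(K_V^G)$$
is injective.

3. The Poincar\'e series of $\tH^G_*((K_V)_+\wedge S^W)$ is
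\begin{equation}\label{ehom}
\frac{1}{(1-q)^n}\sum_{L\subseteq G}(-q)^{n-l}\left(\prod_{i=1}^{l}(1+(2^{i-1}-1)q)\right)q^{\dim W^L}\,\Pi_L(q).
\end{equation}
\end{theorem}

\begin{proof}
We prove 1 by induction on $\nu$, together with the assertion that $a$ acts injectively on $H^G_\eff(F_\nu)$. By Theorem \ref{tcell}, the three terms in 1 belong to a long exact sequence. By \eqref{eloc} and Theorem \ref{tfix} for $L=G$, its connecting map vanishes after inverting $a$. The connecting map takes values in $H^G_\eff(F_{<\nu})$, on which $a$ is injective by the induction hypothesis. Hence it is zero. Since $U_A+W$ is an actual representation, $a$ is injective on the right hand terms by Proposition \ref{phk}(a). It is therefore injective on the middle terms. This completes the induction, and 2 follows by passing to the colimit.

By 1, the Poincar\'e series in 3 is $\sum_Ah_G(U_A+W)$. Substituting \eqref{ehk} and summing over $A$ by means of \eqref{epi} gives \eqref{ehom}.
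\end{proof}

\section{The products}\label{s6}

Addition on $K_V$ makes $H^G_\star(K_V)$ an augmented commutative algebra. We describe it first locally, and then in the effective degrees without localizing.

Let $w$ be a monomial in the classes $a_\alpha,u_\alpha$ which, for each $\alpha\neq1$, is divisible by $a_\alpha$ or by $u_\alpha$. Localizations at such monomials were introduced by Balmer and Gallauer \cite{bg}, as the charts of an open cover of the spectrum of permutation modules. Multiplication by a power of $w$ moves any degree into the effective range, so
$$H^G_\star(X)[w^{-1}]=H^G_\eff(X)[w^{-1}].$$

\begin{theorem}\label{text}
For every such $w$, there is an isomorphism of $RO(G)$-graded algebras
$$H^G_\star(K_V)[w^{-1}]\cong\Lambda_{\cR[w^{-1}]}(\epsilon_\br\mid\br\in\N^d),\qquad|\epsilon_\br|=U_\br.$$
The products $\prod_{\br\in A}\epsilon_\br$ with $\nu(A)\leq\nu$ form a basis of $H^G_\star(F_\nu)[w^{-1}]$.
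\end{theorem}

\begin{proof}
The sequences of Theorem \ref{thom} remain exact after inverting $w$. Their right hand terms become free $\cR[w^{-1}]$-modules on the fundamental classes of the spheres $S^{U_A}$. Lift the fundamental class of $Z_{\{\br\}}^+$ to an element $\epsilon_\br\in H^G_\star(F_{\nu(\{\br\})})[w^{-1}]$. After subtracting a multiple of the unit, we may assume that it has augmentation $0$.

By the definition of $f_A$, the product $\prod_{\br\in A}\epsilon_\br$ has filtration $\nu(A)$ and lifts the fundamental class of $S^{U_A}$. These products therefore form a basis. Since $\cR$ is a domain, the algebra embeds in $\cR[(aw)^{-1}]\otimes H_*(K_V^G)$. We saw in Section \ref{s4} that $H_*(K_V^G)$ is an exterior algebra, so every element of augmentation $0$ has square $0$. In particular, $\epsilon_\br^2=0$.
\end{proof}

\vspace{3mm}

Next we identify the image of the embedding in Theorem \ref{thom}. The answer is an integrality condition, of the kind used by tom Dieck \cite{td} in equivariant bordism. Assume $V\neq0$.

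By Proposition \ref{phk}(a), division by $u_V$ identifies $\tH^G_*(S^V)$ with the subspace $P_V\subset\F[t]$ spanned by the products $\prod_{i\in I}t_{\alpha_i}$, $I\subseteq\{1,\dots,d\}$. Choose a homogeneous basis $p_1,\dots,p_N$ of $P_V$. For a space $Z$ with trivial action we have, naturally,
$$H_G^V(Z)=\bigoplus_j\tH^G_j(S^V)\otimes H^j(Z).$$
Hence
$$K_V^G\simeq\prod_{k=1}^NK(\F,d-\deg p_k).$$
Let $\iota_V\in H_G^V(K_V)$ be the universal class. The Borel class $\iota_V/u_V$ restricts on the fixed points to
\begin{equation}\label{eiota}
\iota=\sum_kp_k\otimes\iota_k\in H^d(BG\times K_V^G),
\end{equation}
where $\iota_k$ is the fundamental class of the $k$-th factor. Let $\mathcal{C}$ be the subring of $\F[t]\otimes H^*(K_V^G)$ generated by all the classes $Sq^I\iota$. The Kronecker pairing extends to a pairing
$$\langle\ ,\ \rangle:(\F[t]\otimes H^*(K_V^G))\otimes(R\otimes H_*(K_V^G))\to\F[t][t_\alpha^{-1}\mid\alpha\neq1].$$

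\vspace{3mm}

\begin{theorem}\label{tint}
Let $W^G=0$. Division by $a_W$ identifies $H^G_{j-W}(K_V)$ with the set of elements $y\in R\otimes H_*(K_V^G)$ of degree $j$ such that
$$e_W\langle c,y\rangle\in\F[t]\quad\text{for all }c\in\mathcal{C}.$$
\end{theorem}

\vspace{3mm}

This identification is natural and multiplicative. So it also determines the Pontryagin product, and the circle product induced by the maps $K_V\times K_{V'}\to K_{V+V'}$ classifying $\iota_V\times\iota_{V'}$. Both are the restrictions of the classical products on the homology of the fixed point spaces. By \eqref{eiota}, the circle product of the fixed point spaces is the one defined by the multiplication $P_V\otimes P_{V'}\to P_{V+V'}$.

By Theorem \ref{thom}, and since $\cR$ is a domain, all the groups in the next lemma embed in the localization at $au$.

\begin{lemma}\label{lint}
Let $X$ be a point or $K_V$. An element of effective degree which lies in both $H^G_\star(X)[a^{-1}]$ and $H^G_\star(X)[u^{-1}]$ lies in $H^G_\eff(X)$.
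\end{lemma}

\begin{proof}
First let $X$ be a point, and call the element $y$. Choose a representation $W'$ with $(W')^G=0$, of minimal dimension, such that $y'=a_{W'}y\in\cR$. Suppose that $W'$ contains a character $\alpha$, with kernel $L$. For large $N$ we have $u^Ny\in\cR$, so $u^Ny'$ is divisible by $a_\alpha$ and restricts to $0$ on $L$. The restriction of $u$ is a non-zero element of a domain, so $y'$ restricts to $0$. By Proposition \ref{phk}(a), $y'$ is divisible by $a_\alpha$ in $\cR$. This contradicts minimality. Hence $W'=0$.

Now let $X=K_V$, and let $\nu$ be the filtration of $y$. It is the same in all three localizations, because the maps between them are injective on the filtration quotients. The leading term of $y$ has one component for each $A$ with $\nu(A)=\nu$. This component lies in $\cR[a^{-1}]\cap\cR[u^{-1}]$, in the effective degree $|y|-U_A$. So it lies in $\cR$. By Theorem \ref{thom}, the leading term lifts to $H^G_\eff(F_\nu)$. We subtract this lift and proceed by induction on $\nu$.
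\end{proof}

\vspace{3mm}
\noindent
{\em Proof of Theorem \ref{tint}:}
By Lemma \ref{lint}, the element $a_Wy$ lies in $H^G_{j-W}(K_V)$ if and only if $e_Wy$ lies in $\pi_*^G(b\wedge(K_V)_+)$. By Theorem \ref{text} with $w=u$, the $b$-module $b\wedge(K_V)_+$ is a wedge of integer suspensions of $b$. Its homotopy is thus a free $\F[t]$-module, whose graded dual is the Borel cohomology of $K_V$. An element of a localization of this free module lies in the module itself if and only if it pairs into $\F[t]$ with all Borel cohomology classes.

The underlying space of $K_V$ is $K(\F,d)$, with fundamental class the restriction of $\iota_V/u_V$. By Serre's theorem and the Leray-Hirsch theorem, the Borel cohomology of $K_V$ is generated as an $\F[t]$-algebra by the classes $Sq^I(\iota_V/u_V)$. By naturality, the pairing of such a class with an element of $R\otimes H_*(K_V^G)$ is computed after restriction to $K_V^G$. The theorem now follows from \eqref{eiota}.
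\qed

\section{The cohomology}\label{s7}

The group $\tH^j_G(K_V\wedge S^W)$ consists of the operations $H_G^V\to H_G^{j-W}$ which preserve $0$. It is also the reduced cohomology of the orbit space $(K_V\wedge S^W)/G$. We may therefore divide $G$ by the kernel of $V+W$, and assume that this representation is faithful.

\begin{theorem}\label{tcoh}
If $V+W$ is faithful, the Poincar\'e series of $\tH^*_G(K_V\wedge S^W)$ is
\begin{equation}\label{ecoh}
\left(\frac{q}{q-1}\right)^n\sum_{L\subseteq G}(-1)^l\left(\prod_{i=1}^l(q+2^{i-1}-1)\right)q^{\dim W^L}\,(\Pi_L(q)-1).
\end{equation}
\end{theorem}

\vspace{3mm}

For a finite based $G$-complex $X$ with dual $DX$, let $B(X)=\pi^G_*(EG_+\wedge DX\wedge H)$. Call $X$ {\em good} if the natural map $B(X)\to\tH_G^{-*}(X)$ is onto. This property depends only on the $H$-module $H\wedge X$.

\begin{lemma}\label{lchase}
Let $X'\to X\to X''$ be a cofibration sequence such that $X'$ and $X''$ are good and $B(X)\to B(X')$ is onto. Then $X$ is good, and the sequence is short exact on $\tH^*_G$.
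\end{lemma}

\begin{proof}
The composite $B(X)\to B(X')\to\tH_G^{-*}(X')$ is onto and factors through $\tH_G^{-*}(X)$. This gives short exactness. It also shows that every class on $X$ is, modulo the image of $B(X)$, pulled back from $X''$. Such classes come from $B(X'')$.
\end{proof}

\vspace{3mm}

The next lemma is a form of \cite[Lemma 10(b)]{holler}; the Betti numbers in it were also found by Swartz \cite{swartz}. We include a proof.

\begin{lemma}\label{lsphere}
If $U$ is faithful, then $S^U$ is good, and the Poincar\'e series of $\tH^*_G(S^U)$ is
$$p_G(U)=\left(\frac{q}{q-1}\right)^n\sum_{L\subseteq G}(-1)^l\left(\prod_{i=1}^l(q+2^{i-1}-1)\right)q^{\dim U^L}.$$
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n>0$. We may remove the trivial summands of $U$. Directly from the formula, for any representation $U'$ and any character $\beta\neq1$ with kernel $L$,
\begin{equation}\label{erec}
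p_G(U'+\beta)=p_G(U')+q\,p_L(U').
\end{equation}
Replacing $q$ by $q^{-1}$ in the identity $h_G(0)=1$ gives $p_G(0)=(-q)^n$. By \eqref{erec} and induction on the number of summands, $p_G$ vanishes on every non-empty sum of linearly independent characters. If $U$ is the sum of a basis of the character group, then $S^U/G$ is a smash product of intervals. Its reduced cohomology vanishes, so the lemma holds in this case.

In any other case, $U=U'+\beta$ with $U'$ faithful. Consider the cofibration sequence
$$S^{U'}\to S^U\to\Sigma G/L_+\wedge S^{U'},\qquad L=Ker(\beta).$$
The outer terms are good by induction on $\dim U$. Under the Thom isomorphisms, $B(S^U)\to B(S^{U'})$ is the cap product with $t_\beta$ on $H_*(BG)$, which is onto. Lemma \ref{lchase} and \eqref{erec} complete the induction.
\end{proof}

\vspace{3mm}
\noindent
{\em Proof of Theorem \ref{tcoh}:}
For $A\neq\emptyset$, the representation $U_A$ contains $V$, so $U_A+W$ is faithful. By Theorem \ref{tcell} and Lemma \ref{lsphere}, the space $(F_\nu/F_{<\nu})\wedge S^W$ is good for $\nu>0$.

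By Theorem \ref{text}, the map $b\wedge F_{<\nu}\to b\wedge F_\nu$ is the inclusion of a $b$-module summand. Since $EG_+\wedge H\simeq EG_+\wedge b$, the map $B(F_\nu\wedge S^W)\to B(F_{<\nu}\wedge S^W)$ is onto. Starting from the base point $F_0$, Lemma \ref{lchase} shows inductively that all the sequences of the filtration are short exact in cohomology.

The cell indexed by $A$ contributes only in degrees $\geq\dim U_A^G$, so finitely many cells contribute in each degree. The Poincar\'e series is therefore $\sum_{A\neq\emptyset}p_G(U_A+W)$, which is \eqref{ecoh}.
\qed

\section{Example: $n=2$}\label{s8}

Let $G=\Z/2\times\Z/2$, and let $V=\alpha_1+\alpha_2+\alpha_3$ be the sum of the three non-trivial characters. Write $K(j)$ for $K(\F,j)$. By \eqref{ehk}, $h_G(V)=1+3q+2q^2+q^3$. On a subgroup $L$ of order $2$ with sign representation $\sigma$, we have $V=1+2\sigma$. Thus
$$K_V^G\simeq K(0)\times K(1)^3\times K(2)^2\times K(3),\qquad K_V^L\simeq K(1)\times K(2)\times K(3),$$
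and the underlying space is $K(3)$. Writing $e$ for the trivial subgroup, we get
\begin{align*}
\Pi_G&=2+6q+16q^2+38q^3+80q^4+\dots,\\
\Pi_L&=1+q+2q^2+4q^3+6q^4+\dots,\\
\Pi_e&=1+q^3+q^4+q^5+\dots.
\end{align*}
By Theorem \ref{thom}, the Poincar\'e series of $H^G_*(K_V)$ is
$$\frac{(1+q)\Pi_G-3q\Pi_L+q^2\Pi_e}{(1-q)^2}=2+9q+36q^2+111q^3+292q^4+\dots.$$
By Theorem \ref{tcoh}, that of $\tH^*(K_V/G)$ is $q^3+6q^4+28q^5+93q^6+\dots$.

This example also shows that the filtration in Theorem \ref{tcell} cannot be replaced by a splitting, and that some localization is needed in Theorem \ref{text}.

\begin{proposition}\label{pnotfree}
For this $G$ and $V$, the $H$-module $H\wedge K_V$ is not a wedge of $RO(G)$-graded suspensions of $H$.
\end{proposition}

\begin{proof}
Suppose that $H\wedge K_V\simeq\bigvee_i\Sigma^{W_i}H$ with $W_i\in RO(G)$. Taking geometric fixed points gives $\sum_iq^{\dim W_i^L}=\Pi_L-1$ for every subgroup $L$. In particular, exactly one $W_i$ has dimension $3$ and exactly one has dimension $5$. Call them $W_{(3)}$ and $W_{(5)}$.

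Let $L$ have order $2$. The only homogeneous elements of $\pi_\star^LH$ with non-zero underlying class are the powers $u_\sigma^j$, $j\geq0$ \cite{hk}. Consequently, if $k\in\{3,5\}$ and some class in $\tH^L_U(K_V)$ with $\dim U=k$ has non-zero underlying class, then
\begin{equation}\label{eineq}
\dim W_{(k)}^L\leq\dim U^L.
\end{equation}
For the bottom cell $S^V$ this gives $\dim W_{(3)}^L\leq1$. As $\Pi_L-1=q+2q^2+\dots$, it follows that $\dim W_{(5)}^L\geq2$.

Order the characters so that $\alpha_1$ is non-trivial on $L$. The first three cells after the base point are
$$U_{(0,0,0)}=V,\qquad U_{(0,0,1)}=V+1,\qquad U_{(0,1,0)}=V+1+\alpha_1.$$
On $L$ they become $1+2\sigma$, $2+2\sigma$ and $2+3\sigma$. The obstructions to lifting the fundamental class of the third cell lie in $\pi^L_\sigma H$ and $\pi^L_{\sigma-1}H$. These groups vanish because $S^\sigma/L$ is contractible. The lift has non-zero underlying class by Theorem \ref{tfix}. So \eqref{eineq} gives $\dim W_{(5)}^L=2$, and this holds for each of the three subgroups $L$.

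However, every $W\in RO(G)$ satisfies
$$\dim W+2\dim W^G=\sum_{|L|=2}\dim W^L,$$
as one checks on characters. For $W=W_{(5)}$, the left side is odd and the right side is $6$.
\end{proof}

\vspace{3mm}
\noindent
{\bf Remark:} Theorem \ref{tcell} gives a spectral sequence
$$E^1=\bigoplus_A\pi^G_{\star-U_A}H\ \Longrightarrow\ H^G_\star(K_V)$$
in all $RO(G)$-degrees. By Theorem \ref{thom}, its differentials vanish in the effective degrees, and they vanish everywhere after inverting any $w$. If they all vanished, the filtration would split, which Proposition \ref{pnotfree} rules out in general. A closed formula in the remaining degrees would require finding these differentials.

\vspace{10mm}
\end{document}
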